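\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}

\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ov{\overline}

\begin{document}

\title{On the isomorphism problem for modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that isomorphism of modular lattices with $n$ elements can be tested in time $n^{O((\log\log n)^2)}$. In particular, modular lattices are not isomorphism complete unless graph isomorphism can be tested within the same bound.
\end{abstract}

\maketitle

\section{Introduction}

A finite lattice can be given by its order relation, so testing isomorphism of lattices is a special case of the graph isomorphism problem. This special case is {\bf isomorphism complete}, i.e., as hard as the general one: a graph is encoded by the lattice formed by its vertices and edges together with a least and a greatest element. The problem remains complete for orthomodular lattices \cite{GI}.

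On the other hand, two classical families of lattices have admitted isomorphism tests of complexity $n^{O(\log\log n)}$ since the late 1970s. These are the distributive lattices (Babai \cite{B79}) and the projective planes (Miller \cite{M78}). Both families consist of modular lattices, as do the lattices of submodules of finite modules and of normal subgroups of finite groups. It is natural to ask whether the class of all modular lattices behaves like these two families or is isomorphism complete.

We know of no published answer to this question, and of no published bound for modular lattices better than the one for arbitrary graphs. The latter is quasipolynomial by Babai's theorem \cite{B16}; recent preprints reduce it to $n^{O(\log n)}$ \cite{HJ} and to $n^{O(\log n/(\log\log n)^{1/6})}$ \cite{GIo}. The group-theoretic method of Luks \cite{L82} meets two obstacles here. The automorphism group of a modular lattice may involve the groups $\mathrm{PSL}_m(2)$ with $m$ of order $\sqrt{\log n}$, and it may involve symmetric groups of degree close to $n$. We overcome both and obtain the following.

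\begin{theorem}\label{thm:main}
Isomorphism of two modular lattices with $n$ elements can be tested deterministically in time $n^{O((\log\log n)^2)}$.
\end{theorem}

\begin{corollary}
The class of modular lattices is not isomorphism complete under polynomial-time reductions, unless isomorphism of $n$-vertex graphs can be tested in time $n^{O((\log\log n)^2)}$.
\end{corollary}

The projective planes occurring in the lattices need not be Desarguesian. Our exponent exceeds Miller's exponent for planes by a factor of $\log\log n$, and we do not decide whether the problem is solvable in polynomial time. The theorem concerns uncolored lattices for a reason: a coloring of the direct square of a lattice of height two can encode any bipartite graph.

Let us outline the proof. We attach to a modular lattice $L$ a set $\Omega$ of polynomial size, which records the projective planes of $L$ and the irreducible factors of its socle series. In Section~\ref{sect:wl} we show that once $\Omega$ is individualized, $L$ is identified by the Weisfeiler-Leman algorithm of bounded dimension. The reason is that the remaining elements hang on projective lines, and any dependence between two lines forces a definable matching of their points. This disposes of the large symmetric groups.

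The set $\Omega$ itself is handled in Section~\ref{sect:frames} by a recursion with two main kinds of steps. A step of the first kind divides the current subset of $\Omega$ into $b$ equal parts, which can be ordered in only $b^{O(\log\log n)}$ admissible ways. A step of the second kind costs a factor of $n^{O(\log\log n)}$, but halves the largest rank of a relevant projective geometry that has not yet been subdivided. The halving argument is a lattice analog of Clifford's theorem on normal subgroups \cite{C37}. Since all these ranks are at most $\log n$, a branch of the recursion contains $O(\log\log n)$ steps of the second kind.

The two parts are joined by an isomorphism test for hereditarily finite objects over $\Omega$, whose running time is polynomial in the cost of the above recursion. It is proved in Section~\ref{sect:objects} by adapting methods of Luks \cite{L82}, Miller \cite{M83}, and Schweitzer and Wiebking \cite{SW}. The required facts on modular lattices are collected in Section~\ref{sect:lattices}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sect:main}.

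\subsection*{Notation.}
The letter $L$ denotes a modular lattice with $n$ elements; we may assume $n\ge 16$. Logarithms are binary, and $\lambda=\lceil\log\log n\rceil$. Thus $\log n\le b^\lambda$ for every $b\ge 2$. All constants implied by the $O$-notation are absolute. A construction is {\bf invariant} if it commutes with isomorphisms of its input. For a group $\Gamma$ acting on a set containing $X$ and $Y$, we put $\Gamma(X,Y)=\{\gamma\in\Gamma:\ X^\gamma=Y\}$.

\section{Modular lattices and their layers}\label{sect:lattices}

The standard facts quoted in this section can be found in \cite{Gr} and \cite{HP}.

\subsection{Basic definitions.}
The rank function of $L$ is denoted by $\rk$, and the rank of an interval $[u,v]$ is $\rk v-\rk u$. The intervals $[x\wedge y,x]$ and $[y,x\vee y]$ are isomorphic; they are said to be {\bf transposed}. The {\bf projection} of $z$ to $[u,v]$ is $(z\wedge v)\vee u$.

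Let $F$ be a sublattice of $L$. An interval $[u,v]$ of $L$ is an {\bf $F$-cover} if $u<v$ belong to $F$ and no element of $F$ lies strictly between them. Two $F$-covers are {\bf projective} if they are connected by a sequence of transpositions within $F$. By the Jordan-H\"older theorem, every $F$-cover inside an interval with ends in $F$ is projective to a step of any given maximal chain of $F$ between these ends. Any set of $F$-covers closed under projectivity is exactly the set of $F$-covers collapsed by some congruence of $F$.

\subsection{Layers.}
A complemented interval is called a {\bf layer}. Its rank is at most $\log n$. A layer $[u,v]$ is the direct product of irreducible layers $[u,v_i]$, called its {\bf components}. Two distinct atoms lie in the same component if and only if there is a third atom below their join. A component of rank $2$ is called a {\bf line}. A component of rank $3$ is a projective plane, and one of rank $m\ge4$ is the lattice of subspaces of $\mathbb{F}_q^m$. Subintervals of (irreducible) layers are (irreducible) layers.

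Let $\soc u$ be the join of $u$ and its upper covers, and $\rad v$ the meet of $v$ and its lower covers. We call $[u,\soc u]$ the {\bf socle layer} of $u$, and $[\rad v,v]$ the {\bf top} of $v$. An interval $[u,v]$ is a layer if and only if $v\le\soc u$, and if and only if $\rad v\le u$. By transposition, the last two inequalities are equivalent for arbitrary $u$ and $v$. Consequently,
\begin{equation}\label{eq:rad}
\rad(x\vee y)=\rad x\vee\rad y .
\end{equation}
We also use repeatedly the obvious implication
\begin{equation}\label{eq:nak}
x\vee\rad v=v\quad\Longrightarrow\quad x=v .
\end{equation}

\begin{lemma}\label{lm:comp}
Let $u\le u'$, and let $a,b$ be upper covers of $u$ that are not below $u'$. Then $a$ and $b$ lie in the same component of the socle layer of $u$ if and only if $a\vee u'$ and $b\vee u'$ lie in the same component of the socle layer of $u'$.
\end{lemma}
\begin{proof}
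Let $a\ne b$. If $a\vee u'\ne b\vee u'$, then $[u,a\vee b]$ is transposed to $[u',a\vee b\vee u']$. Otherwise $(a\vee b)\wedge u'$ is a third atom of $[u,a\vee b]$.
\end{proof}

In particular, if $[u,v]$ is an irreducible layer and $u\le u'$, then $v\vee u'$ lies in one component of the socle layer of $u'$.

\begin{lemma}\label{lm:trim}
Let $Y\subseteq L$ be a non-empty set with meet $D$ and join $H$. Let $t$ be the join of some components of the layer $[D,H\wedge\soc D]$. Then $\bigwedge_{y\in Y}(y\vee t)=t$.
\end{lemma}
\begin{proof}
Otherwise some upper cover $e$ of $t$ is below every $y\vee t$. Then $e=(y\wedge e)\vee t$, so $[y\wedge e,e]$ is transposed to the layer $[y\wedge t,t]$. Hence $\rad e\le y$ for all $y\in Y$, and so $e\le H\wedge\soc D$. It follows that $e=t\vee a$ for an atom $a$ of a component not involved in $t$. Since the layer is a direct product, the equality $e=(y\wedge e)\vee t$ forces $a\le y$ for all $y\in Y$. This contradicts the definition of $D$.
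\end{proof}

\subsection{Frames.}
Suppose that the top of an element $x$ is a projective plane. A sextuple $\tau=(z_1,\ldots,z_6)$ of points of this plane that is not covered by two lines is called a {\bf frame} of $L$. We write $z_k=z_k(\tau)$ and $x=x(\tau)$; note that $x$ is the join of the $z_k$. A quadrangle and two of its diagonal points form a frame, so every point of the plane occurs in a frame. Conversely, every frame contains a quadrangle, because a set of points without a quadrangle lies in the union of a line and a point.

\begin{lemma}\label{lm:frames}
Every atom of an irreducible layer $[u,v]$ of rank at least $3$ has the form $u\vee z$, where $z$ is an entry of a frame.
\end{lemma}
\begin{proof}
The atom $a$ lies in a plane $[u,w]$. Let $x$ be minimal with $x\vee u=w$. By minimality, every lower cover of $x$ is above $x\wedge u$. As $[x\wedge u,x]$ is transposed to $[u,w]$, it is the top of $x$ and is a plane. Take $z=a\wedge x$.
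\end{proof}

\subsection{Orderings and automorphisms of layers.}
The next two lemmas use Miller's argument \cite{M78}: a proper subplane of a plane of order $q$ has order at most $\sqrt q$, so every chain of subplanes has length at most $\lambda$.

\begin{lemma}\label{lm:order}
Let $E$ be a layer none of whose components is a line. In time $n^{O(\lambda)}$, one can invariantly construct a non-empty set of $n^{O(\lambda)}$ linear orderings of $E$.
\end{lemma}
\begin{proof}
The components can be ordered in at most $(\log n)^{\log n}\le n^\lambda$ ways. A component $E_i$ is ordered by any sequence of points that generates it as a lattice. A plane is generated by $4+\lambda$ points. The lattice of subspaces of $\mathbb{F}_q^m$, $m\ge4$, is generated by $m+2$ points, namely a projective basis and a point one of whose coordinate ratios generates $\mathbb{F}_q$; this lattice has at least $q^{\lfloor m^2/4\rfloor}$ elements. In either case there are at most $|E_i|^{O(\lambda)}$ sequences of the stated length, and $\prod_i|E_i|\le n$.
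\end{proof}

\begin{lemma}\label{lm:small}
Let $G$ be a group of automorphisms of a layer $E$ that preserves a set $B$ of size $b\ge 2$. Then $G$ induces on $B$ a group of order $b^{O(\lambda)}$ in each of the following cases:
\begin{itemize}
\item[(i)] $E$ is a plane, and $B$ consists of tuples of elements of $E$ whose entries include four points, or four lines, in general position;
\item[(ii)] $E$ is irreducible of rank at least $4$, and $B$ is contained in a $G$-invariant subinterval of rank at most $4$;
\item[(iii)] all components of $E$ have rank at least $4$, and $B$ consists of pairwise complementary elements of $E$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The stabilizer of four suitable members of $B$ fixes a subplane. Fixing a further member that is still moved enlarges the fixed subplane. Hence the induced group has a base of size at most $4+\lambda$.

(ii) On the subinterval, $G$ induces a subgroup of $\mathrm{P\Gamma L}_r(q)$, $r\le4$, whose linear part has index at most $\log n$. The stabilizer of a set of subspaces in the linear part is determined by the algebra of matrices preserving them, and this algebra has dimension at most $16$. Hence the linear part has a base of size at most $16$ on $B$.

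(iii) We may assume $b\ge4$. Passing to a subgroup of index at most $b^3\log n$, we may assume that $G$ fixes a component of $E$ and three members of $B$. We project $B$ to this component, which is injective on $B$. Write the underlying space as $U\oplus U$ so that the three members are the two summands and the diagonal. The other members are the graphs of linear maps $\varphi$ of $U$, any two of which have an invertible difference. The elements of $G$ are induced by the maps $(g,g)$ with $g$ in a subgroup $K\le\mathrm{\Gamma L}(U)$, and $K$ acts on the maps $\varphi$ by conjugation.

For $K_1\le K$, let $A(K_1)$ be its centralizer in the ring of endomorphisms of $U$ over the prime field. Suppose that $g\in K_1$ moves $\varphi$, and let $K_2$ be the stabilizer of $\varphi$ in $K_1$. If $a\varphi=a'$ with $a,a'\in A(K_1)$, then $a(\varphi-\varphi^g)=0$, whence $a=0$. Thus $A(K_2)$ contains $A(K_1)\oplus A(K_1)\varphi$, and $\dim A(K_2)\ge2\dim A(K_1)$. All these dimensions are at most $(\log n)^2$, so $K$ has a base of size at most $2\lambda$ on $B$.
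\end{proof}

\section{Objects and splitting trees}\label{sect:objects}

\subsection{Basic definitions.}
An {\bf object} over a finite set $\Omega$ is obtained from the elements of $\Omega$ by repeatedly forming finite sets and tuples. It is stored as an acyclic digraph in which equal subobjects are represented once. Bijections of ground sets act on objects in the natural way. Groups are given by generators and cosets by a group and a representative; we use the standard polynomial-time routines for them \cite{Se}.

A {\bf splitting tree} on a non-empty set $\Delta$ is an object defined recursively as follows. If $|\Delta|=1$, the element of $\Delta$ is a splitting tree of {\bf cost} $1$, called a {\bf leaf}. Any other splitting tree $T$ on $\Delta$ is a non-empty set of {\bf options}. An option is a tuple $(T_1,\ldots,T_r)$, $r\ge1$, of splitting trees on the classes of a partition of $\Delta$. The cost $c(T)$ is $|T|$ times the largest cost of a tree occurring in an option of $T$.

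\begin{theorem}\label{thm:objects}
Let $T$ and $T'$ be splitting trees on $\Omega$ and $\Omega'$, and let $X$ and $X'$ be objects over these sets. The set of bijections $\Omega\to\Omega'$ taking $(T,X)$ to $(T',X')$ can be found in time polynomial in $c(T)$ and the size of the input.
\end{theorem}

Schweitzer and Wiebking \cite{SW} canonize objects over $\Omega$ with a factor $2^{O(|\Omega|)}$ in place of the cost. We use their treatment of sets of cosets, with the recursion driven by $T$. In the rest of this section, $\Gamma\le\aut(T)$, and ``efficiently'' means in time polynomial in $c(T)$ and the size of the input.

\subsection{Transporting sets.}

\begin{lemma}{\rm (cf. \cite{L82})}\label{lm:luks}
Let $P_\alpha\subseteq\Gamma$, $\alpha\in\Omega$. Assume that for every coset $Hg\subseteq\Gamma$ and every $H$-invariant set $\Delta$, the set $Hg\cap\bigcap_{\alpha\in\Delta}P_\alpha$ is empty or is a right coset of a subgroup of $H$. If this set can be found efficiently when $|\Delta|=1$, then it can be found efficiently when $\Delta=\Omega$.
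\end{lemma}
\begin{proof}
We recurse on a subtree $S$ of $T$ fixed by $H$, taking for $\Delta$ the ground set of $S$. If $S$ is not a leaf, let $H_0$ be the stabilizer in $H$ of an option $(S_1,\ldots,S_r)$. Split $Hg$ into at most $|S|$ cosets of $H_0$. For each of them treat $S_1,\ldots,S_r$ in succession, and take the union of the results. Leaves are visited at most $c(T)|\Omega|$ times.
\end{proof}

It follows that two cosets contained in $\Gamma$ can be intersected efficiently. Indeed, $\Gamma\times\Gamma$ preserves a splitting tree of cost at most $c(T)^2$ on $\Omega^2$, whose options are formed from pairs of options. Lemma~\ref{lm:luks} finds, in the direct product of the two cosets, the elements that preserve the diagonal of $\Omega^2$.

\begin{lemma}\label{lm:sets}
Let $\cX$ and $\cY$ be finite subsets of a set on which $\Gamma$ acts. Given $\Gamma(X,Y)$ for all $X\in\cX$ and $Y\in\cY$, one can find $\Gamma(\cX,\cY)$ efficiently.
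\end{lemma}
\begin{proof}
Treating the $\Gamma$-orbits separately and intersecting the results, we may assume that all members of $\cX$ and $\cY$ lie in one orbit. Fix $X_0\in\cX$. The sets $\Gamma(X_0,X)$, $X\in\cX\cup\cY$, are known right cosets of the stabilizer of $X_0$. Therefore it suffices to solve the following problem for $C=\varnothing$ and $S=T$.

We are given a subgroup $H\le\Gamma$, an $H$-invariant set $C\subseteq\Omega$, and a subtree $S$ fixed by $H$ whose ground set $A$ is disjoint from $C$. Each member of $\cX$ and $\cY$ carries a {\bf key}, which is the set of restrictions to $C\cup A$ of the elements of a right coset of $H$. Each $\gamma\in\Gamma(X,Y)$ takes the key of $X$ to the key of $Y$ by right multiplication. Within each family, the keys are distinct but have the same restriction to $C$. The task is to find $\Gamma(\cX,\cY)$.

Let $S$ be a leaf $\alpha$. Then a key determines an image of $\alpha$, and different members of one family determine different points. We apply Lemma~\ref{lm:luks}. If $\beta$ is the point of $X\in\cX$, let $P_\beta$ consist of the elements taking $X$ into $\cY$. For any other $\beta$, let $P_\beta$ consist of the elements that do not take $\beta$ to the point of a member of $\cY$. The case $|\Delta|=1$ requires at most one intersection of cosets.

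Otherwise let $(S_1,\ldots,S_r)$ be an option of $S$, with ground sets $A_1,\ldots,A_r$, and let $H_0$ be its stabilizer in $H$. Put $\nu=|H:H_0|\le|S|$. Each key splits into at most $\nu$ keys $k$ relative to $H_0$. Replace each member $X$ by the corresponding pairs $(X,k)$. The elements of $\Gamma$ taking one key to another form a computable coset, so the sets $\Gamma((X,k),(Y,k'))$ are found by intersecting cosets.

In each family, group the pairs by the restrictions of their keys to $C$. This gives at most $\nu$ groups, and every original member is represented in every group. Hence $\Gamma(\cX,\cY)$ is the union of the sets $\Gamma(\cX_0,\cY_0)$, where $\cX_0$ is a fixed group of the first family and $\cY_0$ runs over the groups of the second.

To find $\Gamma(\cX_0,\cY_0)$, put $C_i=C\cup A_1\cup\cdots\cup A_i$. For $i=r,\ldots,1$, collect the current members of a family whose keys have the same restriction to $C_{i-1}$ into one new member, and take this restriction as its key. The cosets taking the new members of one family to those of the other are found by recursive calls with parameters $H_0$, $C_{i-1}$, $S_i$. At the end each family has one member, and the last call gives the answer.

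By induction, the leaf case occurs at most $|\cX|\,|\cY|\,c(S)^3|A|$ times, because
\[
\nu\sum_{i=1}^r\nu|\cX|\cdot\nu|\cY|\cdot c(S_i)^3|A_i|\le|\cX|\,|\cY|\,c(S)^3|A|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:objects}]
For objects $X,Y$ over $\Omega$, the set $\Gamma(X,Y)$ is found efficiently by going through all pairs of subobjects from the bottom up. Elements of $\Omega$ require a point stabilizer, tuples require intersections of cosets, and sets require Lemma~\ref{lm:sets}.

Next we find the bijections taking $S$ to $S'$, for all subtrees $S$ of $T$ and $S'$ of $T'$, again from the bottom up. Fix an option of $S$. The bijections taking it to a given option of $S'$ are already known. They form the empty set or a coset of a group that preserves a splitting tree with one option and of cost at most $c(T)$. By the first paragraph, we can select from this coset the elements taking $S$ to $S'$. We then take the union over the options of $S'$. Once the bijections taking $T$ to $T'$ are known, it remains to apply the first paragraph to $\Gamma=\aut(T)$.
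\end{proof}

\section{A splitting tree for the frames}\label{sect:frames}

Put $s_0=0$ and $s_j=\soc s_{j-1}$. Let $\Omega_j$ be the set of the greatest elements of the components of $[s_{j-1},s_j]$. Denote by $\Omega(L)$ the disjoint union of all $\Omega_j$ and the set of frames. Clearly, $|\Omega(L)|\le n^6+n$.

\begin{theorem}\label{thm:tree}
In time $n^{O(\lambda^2)}$, one can invariantly construct a splitting tree $T(L)$ on $\Omega(L)$ of cost $n^{O(\lambda^2)}$.
\end{theorem}

\subsection{States.}
An index $j$ is a {\bf jump} of a frame $\tau$ if $s_{j-1}$ and $s_j$ have different projections to the top of $x(\tau)$. A frame has at most three jumps. A {\bf state} is a pair $(F,O)$. Here $O$ is a non-empty set of frames having the same jumps, and $F$ is a linearly ordered subset of $L$ that contains all $s_j$ and, for every jump $j$, the set $\Omega_j$.

The {\bf hulls} of the state are the six intervals $[\bigwedge_{\tau\in O}z_k(\tau),\bigvee_{\tau\in O}z_k(\tau)]$. The state is {\bf closed} if $F$ contains the ends of the hulls and is closed under $\vee$, $\wedge$, $\rad$, and $\soc$. In this case every $F$-cover $[u,v]$ is a layer, since $v\wedge\soc u\in F$.

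The {\bf weight} of a layer is the sum of the ranks of those of its components that have rank at least $3$. It does not increase on passing to a subinterval. For a closed state, let $\rho(F,O)$ be the largest weight of an $F$-cover contained in one of the hulls, or $0$ if there is no such cover.

\begin{prop}\label{prop:step}
Given a state $(F,O)$ with $|O|\ge2$, one can invariantly obtain one of the following in time $n^{O(\lambda)}$:
\begin{itemize}
\item[(A)] an element of $L\setminus F$;
\item[(B)] an ordered partition of $O$ into at least two classes;
\item[(C)] a partition of $O$ into $b\ge2$ classes of equal size, and a non-empty set of $b^{O(\lambda)}$ orderings of these classes;
\item[(D)] a non-empty set of $n^{O(\lambda)}$ ordered extensions $F'$ of $F$ such that
\[
\rho(F^*,O^*)\le\rho(F,O)/2
\]
for each $F'$ and every closed state $(F^*,O^*)$ with $F^*\supseteq F'$ and $O^*\subseteq O$.
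\end{itemize}
Outcome {\rm(D)} occurs only if the state is closed and $\rho(F,O)>0$.
\end{prop}

The proof occupies Lemmas~\ref{lm:probe}--\ref{lm:zero} and is itself the algorithm. All choices in it are resolved by the order of $F$ or by taking the least index. As soon as the algorithm meets an invariant element outside $F$, it stops with (A). As soon as it meets a non-constant invariant function from $O$ to the integers or to $F$, it stops with (B). We may therefore adopt the following convention:
\begin{itemize}
\item[$(*)$] every invariant element constructed below belongs to $F$, and every invariant function from $O$ to the integers or to $F$ constructed below is constant.
\end{itemize}
In particular, the state is closed; put $\rho=\rho(F,O)$. We often omit the argument $\tau\in O$.

\begin{lemma}\label{lm:probe}
Let $E$ be a layer with ends in $F$, and let $\pi$ be a non-constant invariant map from $O$ to tuples of elements of $E$. Put $B=\pi(O)$. Let $G$ be the group of automorphisms of $E$ that fix $F\cap E$ pointwise and preserve $B$. If $|B|\le3$, or if one of the cases of Lemma~\ref{lm:small} holds, then we obtain {\rm(C)}.
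\end{lemma}
\begin{proof}
By $(*)$, the fibers of $\pi$ have equal size. If $|B|\le3$, take all orderings of $B$. Otherwise no component of $E$ is a line. Among the orderings of Lemma~\ref{lm:order}, retain those that give the lexicographically least description of $E$, the ordered set $F\cap E$, and $B$. Any two of them differ by an element of $G$. Hence they induce $|B|^{O(\lambda)}$ orderings of $B$.
\end{proof}

\subsection{Halving the weight.}

\begin{lemma}\label{lm:halve}
If $\rho>0$, then we obtain {\rm(C)} or {\rm(D)}.
\end{lemma}
\begin{proof}
Call a layer {\bf heavy} if its weight exceeds $\rho/2$, and {\bf light} otherwise. Fix $k\le6$. Start with $y=z_k$ and the corresponding hull $[D,H]$. If the layer $[D,H\wedge\soc D]$ has components of rank at most $2$, let $t$ be their join, and replace $D$ by $t$ and each $y(\tau)$ by $y(\tau)\vee t$. Perform the dual operation at $H$, and repeat both as long as possible. By Lemma~\ref{lm:trim} and its dual, $D$ and $H$ remain the meet and the join of the elements $y(\tau)$. All removed layers have weight $0$ and ends in $F$. At the end, the two {\bf extreme layers} $[D,H\wedge\soc D]$ and $[D\vee\rad H,H]$ have only components of rank at least $3$.

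Let $R(v)=D\vee\rad v$ be the radical in the lattice $[D,H]$, and put $H_i=R^i(H)$. By Eq.~\eqref{eq:rad}, the elements
\begin{equation}\label{eq:yi}
y_i(\tau)=R^i(y(\tau)\vee H_1)=R^i(y(\tau))\vee H_{i+1},\qquad\tau\in O,
\end{equation}
lie in the layer $[H_{i+1},H_i]$ and have join $H_i$. Fix $i$, and let $S$ be the sublattice generated by these elements and by $F\cap[H_{i+1},H_i]$.

\smallskip
{\it Claim 1. An $F$-cover $[u,v]$ in $[H_{i+1},H_i]$ is an $S$-cover or contains only light $S$-covers. If it is heavy, then all its components have rank at least $3$.}

The join of the components of least rank is invariant, so it equals $v$ by $(*)$. Thus all components have the same rank, and the weight of $[u,v]$ is $0$ or its rank. Suppose that $[u,v]$ is not an $S$-cover. Consider the atoms of the lattice $S\cap[u,v]$ having the least rank $r$ over $u$ in $L$. Their join is invariant and hence equals $v$. Adding them one at a time gives a maximal chain of $S$ with at least two steps, each of rank $r$. So every $S$-cover in $[u,v]$ has at most half the rank of $[u,v]$, and the claim follows.

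\smallskip
{\it Claim 2. Either we obtain {\rm(C)}, or all $S$-covers in all the intervals $[y_i(\tau),H_i]$ are light.}

Let $M$ be the quotient of $S$ by the congruence that collapses exactly the light $S$-covers, and denote images in $M$ by bars. Suppose that $\ov{y}_i(\tau)\ne\ov H_i$ for some $\tau$. The join of the $\ov y_i(\tau)$ is $\ov H_i$, so $\ov y_i$ is not constant on $O$.

Take a maximal chain $f_0<\cdots<f_h$ of $F$ in $[H_{i+1},H_i]$. By Claim~1, each of its steps has rank at most $1$ in $M$. Choose $a<c$ with $c-a$ minimal such that the projection $e(\tau)$ of $\ov y_i(\tau)$ to $[\ov f_a,\ov f_c]$ is not constant. The rank of $e(\tau)$ in $M$ is constant by $(*)$, so $c-a\ge2$. By minimality, $u=e\wedge\ov f_{c-1}$ and $w=e\vee\ov f_{a+1}$ do not depend on $\tau$. Both $[u,e]$ and $[e,w]$ have rank at most $1$. It follows that $[u,w]$ has rank $2$ and that the $e(\tau)$ are atoms of it.

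For $m\in M$, let $m^-$ and $m^+$ be its least and greatest preimages in $S$. Put
\[
\pi(\tau)=e(\tau)^+\wedge w^-,\qquad E=[u^+\wedge w^-,\,w^-].
\]
The ends of the layer $E$ belong to $F$ by $(*)$. The image of $\pi(\tau)$ in $M$ is $e(\tau)$. Any element of $S$ between $\pi(\tau)$ and $w^-$, other than $w^-$, also has image $e(\tau)$, and so it equals $\pi(\tau)$. Thus $[\pi(\tau),w^-]$ is a heavy $S$-cover. By Claim~1 and the Jordan-H\"older theorem, all its components have rank at least $3$. Since $m\mapsto m^+$ preserves meets, distinct values of $\pi$ are complementary in $E$. If there are at least three values, each of them has half the rank in every component of $E$, so these components have rank at least $6$. Lemmas~\ref{lm:probe} and~\ref{lm:small}(iii) now give (C). The claim is proved.

\smallskip
We apply Claim~2 and its dual for all $k$ and $i$. Suppose that (C) never occurs. Form $F'$ by appending to $F$ the extreme layers for all $k$, ordered as in Lemma~\ref{lm:order}, and the entries of one frame $\tau_0\in O$. This can be done in $n^{O(\lambda)}$ ways.

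Let $(F^*,O^*)$ be as in (D), and fix $k$. The element $y(\tau)\vee H_1$ lies in an extreme layer. So by Eq.~\eqref{eq:yi}, the set $F^*$ contains $y_i(\tau)$ for all $i$ and all $\tau\in O$, and hence it contains every sublattice $S$ considered above. It also contains $y^\circ=y(\tau_0)$. The interval $[y^\circ\vee H_{i+1},y^\circ\vee H_i]$ is transposed to
\[
[(y^\circ\wedge H_i)\vee H_{i+1},\,H_i]\subseteq[y_i(\tau_0),H_i].
\]
Therefore all $F^*$-covers in it are light. By the Jordan-H\"older theorem, the same holds for $[y^\circ,H]$, dually for $[D,y^\circ]$, and thus for the whole original hull. The latter contains the $k$th hull of $(F^*,O^*)$, which gives (D).
\end{proof}

\subsection{The case of weight zero.}

\begin{lemma}\label{lm:space}
Let $\rho=0$, and let $E$ be an irreducible layer of rank at least $4$ with ends in $F$. If the projection of some $z_k$ to $E$ is not constant on $O$, then we obtain {\rm(C)}.
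\end{lemma}
\begin{proof}
Choose $[u,v]\subseteq E$ with ends in $F$ and of least rank such that the projection $y(\tau)$ of $z_k(\tau)$ to it is not constant. By $(*)$ and minimality, $u$ and $v$ are the meet and the join of the $y(\tau)$. Hence, for the $k$th hull $[D,H]$, we have $D\wedge v\le u$ and $(H\wedge v)\vee u=v$. So $[u,v]$ is transposed to $[H\wedge u,H\wedge v]$, which is in turn transposed to the subinterval $[(H\wedge u)\vee D,(H\wedge v)\vee D]$ of the hull. Thus the $F$-covers in $[u,v]$ have weight $0$. Being irreducible, they have rank at most $2$.

If $[u,v]$ is not an $F$-cover, take $F$-covers $[u,u_1]$ and $[v_1,v]$ with $u_1\le v_1$. By minimality, $y\wedge v_1$ and $y\vee u_1$ are constant, so they equal $u$ and $v$, respectively. Then each of $[u,y]$ and $[y,v]$ has rank at most $2$. In any case $[u,v]$ has rank at most $4$, and Lemmas~\ref{lm:probe} and~\ref{lm:small}(ii) apply.
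\end{proof}

\begin{lemma}\label{lm:plane}
Let $E$ be a plane with ends in $F$. Let $\pi$ be an invariant map on $O$ whose values are points of $E$ that are not all collinear, or lines of $E$ that are not all concurrent. Then we obtain {\rm(C)}.
\end{lemma}
\begin{proof}
By duality, we consider points only. If $\pi$ has three values or its values contain a quadrangle, then Lemma~\ref{lm:probe} applies. Otherwise the values are at least three collinear points and one further point. The indicator of the fiber of that point is invariant and non-constant, contrary to $(*)$.
\end{proof}

\begin{lemma}\label{lm:zero}
If $\rho=0$, then we obtain {\rm(C)}.
\end{lemma}
\begin{proof}
Let $V=\bigvee_{\tau\in O}x(\tau)$, and let $E$ be the top of $V$. The elements $x\vee\rad V$ have join $V$. By $(*)$ they have constant rank, so they differ from $\rad V$.

We first show that $E$ is irreducible. Let $j$ be the largest jump. By Eq.~\eqref{eq:nak}, it is the least index with $x\le s_j$; hence $\rad V\le s_{j-1}$. By Lemma~\ref{lm:comp}, the element $x\vee s_{j-1}$ lies in one component of $[s_{j-1},s_j]$. As $\Omega_j\subseteq F$, this component does not depend on $\tau$. Similarly, each $x\vee\rad V$ lies in one component of $E$, and every component of $E$ occurs in this way. Thus every component of $E$ has an atom whose join with $s_{j-1}$ is an atom of the same fixed component of $[s_{j-1},s_j]$. By Lemma~\ref{lm:comp}, $E$ has only one component.

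If $x\vee\rad V=V$, then $x=V$ and $E$ is a plane. In particular, $E$ has rank at least $2$. We consider three cases.

\smallskip
{\it Case 1: the rank of $E$ is at least $4$.} Then $x\vee\rad V$ is not constant, and hence neither is $z_k\vee\rad V$ for some $k$. Apply Lemma~\ref{lm:space}.

\smallskip
{\it Case 2: $E$ is a plane.} If the elements $x\vee\rad V$ are points, apply Lemma~\ref{lm:plane}. Otherwise put $\pi(\tau)=(z_k\vee\rad V)_{k\le6}$. If $x=V$, then $\pi(\tau)=\tau$, so $\pi$ is non-constant and its entries contain a quadrangle. It remains to consider the case where each $x\vee\rad V$ is a line of $E$. Then $x\wedge\rad V$ is a point of the top of $x$. A frame is not covered by two lines through this point, so $\pi(\tau)$ contains at least three distinct points of the line $x\vee\rad V$. At least two different lines occur. Hence again $\pi$ is non-constant and its entries contain a quadrangle. Apply Lemmas~\ref{lm:probe} and~\ref{lm:small}(i).

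\smallskip
{\it Case 3: $E$ is a line.} Then $x\vee\rad V$ is a non-constant point of $E$. By $(*)$ there is an index $k$ such that $z=z_k$ satisfies $z\vee\rad V=x\vee\rad V$ for all $\tau$. By Eq.~\eqref{eq:nak},
\begin{equation}\label{eq:span}
z(\tau)\vee z(\tau')=V\quad\text{whenever}\quad x(\tau)\vee\rad V\ne x(\tau')\vee\rad V .
\end{equation}
Note that $[z,x]$ is a line. Call $f\in F$ {\bf harmless} if $(z\vee f)\wedge x=z$; by $(*)$ this does not depend on $\tau$. Let $j$ now be the least index such that $s_j$ is not harmless. Since $(z\vee s_j)\wedge x=z\vee(s_j\wedge x)$, this index is a jump. Choose a maximal harmless element $f\ge s_{j-1}$, and put $y=z\vee f$.

The meet of the $y(\tau)$ belongs to $F$ and is harmless, so it equals $f$. Moreover, $y>f$: otherwise $V\le f$ by $(*)$ and Eq.~\eqref{eq:span}, and $f$ would not be harmless. The interval $[y,x\vee f]$ is transposed to $[z,x]$. It is therefore a line, contained in some component $\Lambda=\Lambda(\tau)$ of the socle layer of $y$.

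We claim that $C=[f,\soc f]$ is irreducible. Let $u\in\{s_{j-1},f\}$, and let $u\le f'\le\soc u$ with $f'\in F$ not harmless. Then $y\vee f'$ is above an atom of $\Lambda$. Since the socle layer of $y$ is the direct product of its components, some atom $a$ of $[u,f']$ is such that $a\vee y$ is an atom of $\Lambda$.

Apply this to $u=s_{j-1}$ and $f'=s_j$. By Lemma~\ref{lm:comp}, all the resulting atoms $a$ lie in one component of $[s_{j-1},s_j]$. It does not depend on $\tau$, because $\Omega_j\subseteq F$. Hence the atoms $a\vee f$ lie in a component $C_0$ of $C$ that does not depend on $\tau$ either. By Lemma~\ref{lm:comp}, every atom of $C$ whose join with $y$ is an atom of $\Lambda$ belongs to $C_0$. The join of the other components of $C$ belongs to $F$ by $(*)$. By the previous paragraph with $u=f$, it is harmless, and so it equals $f$. The claim is proved.

Put $\pi(\tau)=y(\tau)\wedge\soc f$; this is the projection of $z(\tau)$ to $C$. The values of $\pi$ differ from $f$, have constant rank, and have meet $f$. Suppose that they are atoms. Both $\pi$ and $x\vee\rad V$ are non-constant, so there are $\tau,\tau'$ at which both differ. Then $y(\tau)\wedge y(\tau')=f$, and $y(\tau)\vee y(\tau')=V\vee f$ by Eq.~\eqref{eq:span}. Thus $[f,y(\tau')]$ is transposed to $[y(\tau),V\vee f]$. The former interval has one atom, whereas the latter contains the line $[y(\tau),x(\tau)\vee f]$, a contradiction.

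So either $C$ has rank at least $4$ and Lemma~\ref{lm:space} applies, or $C$ is a plane and the values of $\pi$ are non-concurrent lines, and Lemma~\ref{lm:plane} applies.
\end{proof}

Lemmas~\ref{lm:halve} and~\ref{lm:zero} prove Proposition~\ref{prop:step}.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The root has one option, which divides $\Omega(L)$ into the non-empty sets $\Omega_j$ and the classes of frames with equal sets of jumps. The tree on $\Omega_j$ has as options all orderings of $\Omega_j$; there are at most $n^\lambda$ of them. For a class $O$ of frames, each choice of orderings of the sets $\Omega_j$, where $j$ runs over the jumps, gives an initial state $(F,O)$. We take one option with a single entry for each of these at most $n^{3\lambda}$ choices.

The tree of a state $(F,O)$ is a leaf if $|O|=1$. Otherwise we use Proposition~\ref{prop:step}. In case (A) we append the element to $F$ and continue. In cases (B) and (C), each ordered partition $(O_1,\ldots,O_r)$ gives an option consisting of the trees of the states $(F,O_i)$. In case (D), each $F'$ gives an option whose only entry is the tree of $(F',O)$.

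Consider a branch of the recursion. The product of the numbers $b$ over its steps (C) is at most $n^6$, so these steps contribute $n^{O(\lambda)}$ to the cost. Since $\rho\le\log n$, the branch has at most $\lambda+1$ steps (D), which contribute $n^{O(\lambda^2)}$. The branch has polynomial length. The bounds on the cost and on the running time follow.
\end{proof}

\section{Lattices with individualized frames}\label{sect:wl}

We regard a colored lattice as a structure with the relation $\le$ and one unary predicate for each color. The coloring is {\bf adequate} if each entry of a frame and each element of the sets $\Omega_j$ has a color shared with no other element.

\begin{theorem}\label{thm:wl}
There is an absolute constant $d$ such that two adequately colored modular lattices not distinguished by the $d$-dimensional Weisfeiler-Leman algorithm are isomorphic as lattices.
\end{theorem}

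The $d$-dimensional algorithm fails to distinguish two structures if and only if they satisfy the same sentences of the counting logic $C^{d+1}$ with $d+1$ variables \cite{CFI}. We work with this logic. In a finite structure every type is isolated by a formula, and in a lattice the type of an element determines its rank.

Fix an absolute constant $\kappa$ large enough for $C^\kappa$ to express the finitely many lattice constructions used below. Let $L$ be adequately colored. For $A\subseteq L$, let $\dcl(A)$ be the set of elements definable in $C^\kappa$ after each element of $A$ receives a new color of its own. Types {\bf over $A$} are $C^\kappa$-types in this expansion. The color of a definable element can be replaced by its defining formula, so $\dcl$ is a closure operator. In the next three lemmas, $F=\dcl(F)$. Such a set contains $0$ and $1$ and is closed under $\vee$, $\wedge$, $\rad$, and $\soc$.

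\begin{lemma}\label{lm:dcl}
If $[u,v]$ is a layer with ends in $F$, then the ends of its components belong to $F$. A component that is not a line is contained in $F$.
\end{lemma}
\begin{proof}
Since all $\Omega_j$ lie in $F$, there is a chain $0=c_0<\cdots<c_h=1$ in $F$ whose steps are irreducible layers. For a component $C$ of $[u,v]$, let $j$ be the least index such that some atom of $C$ is below $u\vee c_j$. The join of this atom with $c_{j-1}$ is an atom of the irreducible layer $[u\vee c_{j-1},u\vee c_j]$. By Lemma~\ref{lm:comp}, different components give different indices $j$. So $C$ is definable from $u$, $v$, $c_{j-1}$, and $c_j$. The second statement follows from Lemma~\ref{lm:frames}.
\end{proof}

Let $J$ and $M$ be the sets of join-irreducible and meet-irreducible elements of $L$. For $p\in J\setminus F$, let $p^F$ be the least element of $F$ above $p$, and call $p\vee\rad p^F$ the {\bf lead point} of $p$. Dually, for $m\in M\setminus F$, let $m_F$ be the greatest element of $F$ below $m$, and call $m\wedge\soc m_F$ the lead point of $m$.

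\begin{lemma}\label{lm:lead}
For $p\in J\setminus F$, the top of $p^F$ is a line, and the lead point of $p$ is an atom of it not belonging to $F$. The dual statement holds for $m\in M\setminus F$.
\end{lemma}
\begin{proof}
As $\rad p^F\in F$, we have $p\not\le\rad p^F$. Since $p$ is join-irreducible, its lead point is an atom of the top of $p^F$. If this atom were in $F$, it would equal $p^F$, and then $p=p^F$ by Eq.~\eqref{eq:nak}. By Lemma~\ref{lm:dcl}, the component containing the lead point is a line with ends in $F$. Its greatest element is above $p$, and so it equals $p^F$. The dual argument is the same.
\end{proof}

\begin{lemma}\label{lm:link}
Let $p\in J\setminus F$ and $m\in M\setminus F$ have lead points $b$ and $a$, respectively. If $p\le m$ but $p^F\not\le m$, then $\dcl(F\cup\{a\})=\dcl(F\cup\{b\})$.
\end{lemma}
\begin{proof}
Put $u=m_F$, $w=p^F\vee u$, $r=\rad p^F\vee u$, and $z=p\vee u$. Then $u,w,r\in F$ and $u<z<w$. Since $z\le m$, we have $z\wedge\soc u=a$. Next, $z\vee r\ne w$ by Eq.~\eqref{eq:nak}. Also $z\vee r\ne r$, for otherwise $p^F\le r$ and $r=w$. Thus $[r,w]$ has rank at least $2$, and so it is transposed to the whole top of $p^F$. In particular, $z\vee r=b\vee r$ and $b$ are definable from each other over $F$.

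Let $Z$ be the set of elements having the same type over $F$ as $z$. For $z'\in Z$, put $\alpha(z')=z'\wedge\soc u$ and $\beta(z')=z'\vee r$. These are atoms of the lines $[u,\soc u]$ and $[r,w]$. Neither $\alpha$ nor $\beta$ is constant on $Z$, since $a,b\notin F$. For $z',z''\in Z$ we have
\[
z'\wedge z''=u\iff\alpha(z')\ne\alpha(z''),\qquad z'\vee z''=w\iff\beta(z')\ne\beta(z'').
\]
There is a pair at which both maps differ. All elements of $Z$ have the same rank, so this pair gives $2\rk z=\rk u+\rk w$. Consequently, for every pair in $Z$ the meet is $u$ if and only if the join is $w$. Therefore $\{(\alpha(z'),\beta(z')):z'\in Z\}$ is a bijection definable over $F$. It takes $a$ to $b\vee r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wl}]
Put $d=\kappa+2$, and let $L$ and $L'$ be as in the theorem. We write $\equiv$ for equality of $C^{\kappa+3}$-types. Let $X$ be the disjoint union of $J$ and $M$. We call $p\in J$ and $m\in M$ {\bf incident} if $p\le m$, and we include the sort ($J$ or $M$) in the type of an element of $X$. An element of $L$ is determined by the set of join-irreducible elements below it, and the sets arising in this way are the intersections of those for meet-irreducible elements. So it suffices to find a bijection $X\to X'$ preserving sorts and incidence.

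For $p\in X$, put $F_0(p)=\dcl(\varnothing)$. If $p\in F_j(p)$, put $F_{j+1}(p)=F_j(p)$. Otherwise let $F_{j+1}(p)$ be the closure of $F_j(p)$ and the lead point of $p$ relative to $F_j(p)$. All these sets lie in $\dcl(\{p\})$, and $p\in F_n(p)$ by Lemma~\ref{lm:lead}. Write $p\sim_jq$ if $F_i(p)=F_i(q)$ for all $i\le j$, and let $K_j(p)$ be the class of $p$.

If $p\equiv p'$, then matching the elements defined by the same formulas identifies $F_j(p)$ with $F_j(p')$. Likewise, if $(p,q)\equiv(p',q')$, then $L$ and $L'$ with these elements individualized are $C^\kappa$-equivalent. Hence $p\sim_jq$ if and only if $p'\sim_jq'$. We prove the following statement by downward induction on $j\le n$.

\smallskip
{\it If $p\equiv p'$, then there is a bijection $K_j(p)\to K_j(p')$ that preserves sorts, incidence, and types over $F_j(p)$.}

\smallskip
For $j=n$, every element of $K_n(p)$ belongs to $F_n(p)$, and the above identification is the required bijection.

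Let $j<n$ and $F=F_j(p)$. Divide $K_j(p)$ and $K_j(p')$ into classes of $\sim_{j+1}$. The type of a pair $(p,q)$ determines the multiset of the types of $(p,\tilde q)$ with $\tilde q\in K_{j+1}(q)$. The number of pairs of each type is the same for $p$ and for $p'$. Hence the classes can be matched in such a way that any two matched classes contain elements $q$ and $q'$ with $(p,q)\equiv(p',q')$. Apply the induction hypothesis to each such $q,q'$, and let $\varphi$ be the union of the resulting bijections. It preserves sorts, types over $F$, and incidence inside each class.

Let $q\in J$ and $m\in M$ lie in different classes. If one of them belongs to $F$, their incidence is determined by their types over $F$. Otherwise $F_{j+1}(q)\ne F_{j+1}(m)$. By Lemma~\ref{lm:link}, we then have $q\le m$ if and only if $q^F\le m$, and this is again determined by the two types over $F$. The same applies to their images under $\varphi$, which also lie in different classes. Thus $\varphi$ preserves incidence, and the induction is complete.

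Finally, choose any $p\in X$ and $p'\in X'$ with $p\equiv p'$. Since $K_0(p)=X$ and $K_0(p')=X'$, the case $j=0$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Given $L$, we color its elements by objects over $\Omega(L)$. The color of $w\in L$ is the set of all pairs $(\tau,k)$ with $z_k(\tau)=w$, together with $w$ itself if $w$ belongs to some $\Omega_j$. Here integers are encoded by objects not involving $\Omega(L)$. This coloring is invariant and adequate.

Let $d$ be the constant from Theorem~\ref{thm:wl}. Run the $d$-dimensional Weisfeiler-Leman algorithm on the colored lattice for $2n^d$ rounds, without renaming the colors. Thus the new color of a tuple is the pair consisting of its old color and the appropriate multiset of tuples of old colors. We write a multiset as a set of pairs (element, multiplicity), so that all colors are objects over $\Omega(L)$. Let $W(L)$ be the multiset of the final colors. Since equal subobjects are stored once, $W(L)$ has polynomial size and is constructed in polynomial time.

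Let $L'$ be another modular lattice with $n$ elements. An isomorphism $L\to L'$ induces a bijection $\Omega(L)\to\Omega(L')$ that takes $(T(L),W(L))$ to $(T(L'),W(L'))$. Conversely, suppose that some bijection takes the first of these pairs to the second. After the initial colors are identified by means of this bijection, the $d$-dimensional Weisfeiler-Leman algorithm does not distinguish $L$ from $L'$. Then $L\cong L'$ by Theorem~\ref{thm:wl}.

By Theorem~\ref{thm:tree}, the trees $T(L)$ and $T(L')$ have cost $n^{O(\lambda^2)}$ and are constructed in time $n^{O(\lambda^2)}$. By Theorem~\ref{thm:objects}, the existence of the required bijection is therefore decided in time $n^{O(\lambda^2)}=n^{O((\log\log n)^2)}$.\qed

\end{document}
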